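\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\opt}{\textsf{OPT}}
\newcommand{\alg}{\textsf{ALG}}
\newcommand{\E}{\mathbf{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Edge Arrival Online Matching on Acyclic Graphs:\\ A Short Proof by Random Locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unweighted online matching with edge arrivals and free disposal. Jiang and Zhang proved that the optimal competitive ratio on Growing Trees is $2/3$, and that $5/8$ is achievable on Forests. They design fractional algorithms and then round them. We give short direct proofs of these results.

1. For Growing Trees, we analyze an algorithm whose only randomness is one number in $\{0,1,2\}$. The analysis and the matching upper bound are both elementary counts.

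2. For Forests, we use a single rule: match the arriving edge unless it touches a locked edge, and then lock it with a suitable probability. The analysis is one induction on two inequalities. It also raises the ratio from $5/8$ to $(3-\sqrt3)/2\approx0.634$.
\end{abstract}

\section{Introduction}

Online matching was introduced by Karp, Vazirani, and Vazirani~\cite{KVV} for bipartite graphs in which the vertices of one side arrive over time. In the more general edge arrival model, edges are revealed one by one. We consider the objective of maximum cardinality matching (MCM). If decisions are irrevocable, no algorithm beats the ratio $1/2$ of Greedy on general graphs~\cite{Gamlath}. Free disposal relaxes the model by letting the algorithm drop a matched edge permanently.

Jiang and Zhang~\cite{JZ} showed that free disposal helps on acyclic graphs. Their main result has three parts: a $2/3$-competitive algorithm on Growing Trees, a matching upper bound, and a $5/8$-competitive algorithm on Forests. The last part takes most of the work. It classifies the vertices as leaves, type A, safe type B, and unsafe type B. It then carries a system of invariants through three matching procedures, and finally rounds the resulting fractional matching. We show that these classes and the rounding step can be avoided.

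\subsection{Our Results}

We prove all three parts, the third with a better constant. Theorems~\ref{thm:tree} and~\ref{thm:hard} are due to~\cite{JZ}.

\begin{thm}\label{thm:tree}
MCM with free disposal on Growing Trees admits a randomized algorithm with competitive ratio $2/3$.
\end{thm}

\begin{thm}\label{thm:hard}
Every randomized or fractional algorithm for MCM with free disposal on Growing Trees has competitive ratio at most $2/3$.
\end{thm}

\begin{thm}\label{thm:forest}
MCM with free disposal on Forests admits a randomized algorithm with competitive ratio $(3-\sqrt3)/2>5/8$.
\end{thm}

To our knowledge, $5/8$ was the best known ratio for Forests; see also the recent account in~\cite{BGPZ}. We do not determine whether $2/3$ is achievable there, and we do not revisit the weighted results of~\cite{JZ}. The proofs below use no earlier result.

\subsection{Overview of Techniques}

\paragraph{Random Locking.}
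In~\cite{JZ}, the fractional algorithm first lowers the fractions of old edges, and the rounding then tries to match the new edge. An old edge may thus be dropped although nothing replaces it, and each such loss must be paid for. Our algorithm decides whether an edge is permanent at the moment it is matched. Any other matched edge stays until a new edge actually takes its place.

\paragraph{Shrinking Deficits.}
We allow the vertex duals to leave a deficit on an edge, provided that the deficit is at most the probability that the edge is matched but not locked. When an adjacent edge arrives, this probability is multiplied by an explicit factor. We choose the locking probability so that the deficit shrinks by at least the same factor. This one observation handles all interactions between old and new edges.

\medskip
Several ingredients come from~\cite{JZ}: the independence of different trees, the split of an edge's value into a stable and a disposable part, and the surplus that each tree saves to pay for a merge. Their uncertain dual assignment is a precursor of our dual value on edges. The instance for Theorem~\ref{thm:hard} is also theirs. Our count for it needs no assumption on when the algorithm disposes of edges.

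\subsection{Related Works}

Chiplunkar, Tirodkar, and Vishwanathan~\cite{CTV} obtained the ratio $15/28$ on Growing Trees. Tirodkar and Vishwanathan~\cite{TV} obtained $33/64$ on Forests. These algorithms output one of a few deterministic matchings at random, as does ours in Section~\ref{sec:tree}. Charging a matched edge to its parent endpoint, as we do there, appears in~\cite{TV,JZ}.

Without free disposal, Buchbinder, Segev, and Tkach~\cite{BST} achieved $5/9$ on Forests. Bosek, Gutowski, Putra, and Zych-Pawlewicz~\cite{BGPZ} recently showed that the optimal ratio is $4/7$. Like us, they keep a surplus per tree and tie the dual of a vertex to its load. On general graphs, Assadi, Jiang, and Xiang~\cite{AJX} proved that $1/2$ is optimal even with free disposal.

\section{Preliminaries}

\subsection{Problem Definitions}

\paragraph{Edge Arrivals with Free Disposal.}
An oblivious adversary reveals the edges of a graph one at a time, and the algorithm maintains a matching $M$. An edge may enter $M$ only on arrival and may leave at any time. The algorithm is $c$-competitive if $\E|M|\ge c\cdot\opt$ on every input, where $\opt$ is the size of a maximum matching. A fractional algorithm maintains a fractional matching, in which the value of an edge can only decrease after its arrival.

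\paragraph{Forests and Growing Trees.}
In the Forests model, the graph is acyclic and the order is arbitrary. A vertex is \emph{new} if no earlier edge contains it. An arriving edge is \emph{isolated}, \emph{growing}, or \emph{merging} if it has two, one, or zero new endpoints, respectively. In the Growing Trees model, every edge after the first is growing.

\subsection{Online Primal Dual Framework}

We use weak duality in the following form.

\begin{lem}\label{lem:dual}
Suppose that non-negative numbers $\alpha(w)$ on vertices and $z(e)$ on edges satisfy:
\begin{itemize}
\item Reverse weak duality: $\E|M|\ge\sum_w\alpha(w)+\sum_e z(e)$.
\item Approximate dual feasibility: $\alpha(u)+\alpha(v)+z(e)\ge c$ for every edge $e=(u,v)$.
\end{itemize}
Then $\E|M|\ge c\cdot\opt$.
\end{lem}

\begin{proof}
Sum the second condition over a maximum matching. No variable is counted twice.
\end{proof}

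\section{Online MCM on Growing Trees}\label{sec:tree}

\subsection{A \texorpdfstring{$2/3$}{2/3}-Competitive Algorithm}

Root the tree at an endpoint of the first edge. Each vertex $u$ receives a label $\ell(u)\in\{0,1,2\}$, and it accepts the edges to its first $\ell(u)$ children. The label of the root is uniformly random.

\begin{algorithm}[ht]
\caption{MCM on Growing Trees}\label{alg:tree}
When $(u,v)$ arrives and $v$ is the $j$-th child of $u$:\\
$\ell(v)\gets(\ell(u)-j)\bmod 3$\;
\If{$j\le\ell(u)$}{
dispose of the matched edge at $u$, if any, and match $(u,v)$\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Every label is a fixed cyclic shift of the root's label, so it is uniform. Let $\alpha(u)$ be the probability that $u$ is matched to one of its children at the end. Then $\E|M|=\sum_u\alpha(u)$.

If $j=\ell(u)$, the edge from $u$ to its $j$-th child $v$ is matched and stays matched: $u$ accepts no later edge, and $\ell(v)=0$. Hence $\alpha(u)\ge1/3$ if $u$ has a child, and $\alpha(u)\ge2/3$ if it has at least two.

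So an edge from $u$ to a child $v$ has $\alpha(u)+\alpha(v)\ge2/3$ whenever $u$ has another child or $v$ has a child. Otherwise no later edge touches $(u,v)$. It is then in $M$ whenever $\ell(u)\ge1$, so $\alpha(u)=2/3$. Apply Lemma~\ref{lem:dual} with $z=0$.
\end{proof}

\subsection{Hard Instance for MCM on Growing Trees}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The probabilities with which a randomized algorithm holds its edges form a deterministic fractional algorithm. It therefore suffices to treat the latter.

Start from a vertex $u_1$. In round $i=1,\dots,n$, attach two new leaves to $u_i$. After the round, call the leaf whose edge has the larger value $u_{i+1}$, breaking ties arbitrarily, and call that value $x_i$. Put $x_0=0$. The edges to the other leaves form a matching, so $\opt\ge n$.

Let $g_i$ be the change in the algorithm's total value during round $i$. Old edges cannot gain value, so $g_i\le2x_i$. Moreover, only edges at $u_i$ can gain value, and their sum starts the round at $x_{i-1}$. Thus $g_i\le1-x_{i-1}$, and together
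\[
3g_i\le 2(1-x_{i-1})+2x_i .
\]
Summing over the rounds, the final value $\alg$ satisfies $3\,\alg\le2n+2x_n\le2n+2$. Let $n\to\infty$.
\end{proof}

\section{Online MCM on Forests}\label{sec:forest}

Fix $c=(3-\sqrt3)/2$. We use only that
\begin{equation}\label{eq:c}
\tfrac12\le c\le\tfrac23
\qquad\text{and}\qquad
c(1-c)\le\tfrac32-2c .
\end{equation}

\subsection{Matching Rule}

Each edge of $M$ is either \emph{locked} or \emph{tentative}, and only tentative edges are ever disposed of. A vertex is \emph{open} if it has no locked edge. The algorithm keeps a number $p(w)$ for each vertex, initially $1$, which will be the probability that $w$ is open.

We write an arriving edge as $(u,v)$ with $p(u)\le p(v)$. For a growing edge, we take $v$ to be the new endpoint. This is consistent because a new vertex has $p(v)=1$.

\begin{algorithm}[ht]
\caption{MCM on Forests}\label{alg:forest}
When $e=(u,v)$ arrives, let $a=p(u)$ and $b=p(v)$, so that $a\le b$\;
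$y(e)\gets1/2$ if $e$ is isolated, and $y(e)\gets b\cdot\min\{a,1-c\}$ otherwise\;
\If{$u$ and $v$ are both open}{
dispose of the tentative edges at $u$ and $v$, and match $e$\;
lock $e$ with probability $y(e)/(ab)$, using a fresh coin; otherwise $e$ is tentative\;
}
subtract $y(e)$ from both $p(u)$ and $p(v)$\;
\end{algorithm}

Note that $0\le y(e)\le ab$, and that $p$ and $y$ depend only on the input. Let $z(e)$ be the probability that $e$ is currently tentative. Throughout, a prime marks a value just after the arrival under consideration.

\begin{lem}\label{lem:prob}
The following hold at all times.
\begin{enumerate}
\item[(a)] Each edge $e$ is locked with probability $y(e)$, and each vertex $w$ is open with probability $p(w)$.
\item[(b)] When $e=(u,v)$ arrives, $z'(e)=ab-y(e)$. For an earlier edge $f$, we have $z'(f)=(1-b)z(f)$ if $u\in f$, $z'(f)=(1-a)z(f)$ if $v\in f$, and $z'(f)=z(f)$ otherwise.
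\item[(c)] If $w\in f$ and $z(f)>0$, then $z(f)\le p(w)\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
The state of a component depends only on the coins of its own edges. Just before $e$ arrives, $u$ and $v$ lie in different components, so their states are independent. By induction, $e$ is matched with probability $ab$ and locked with probability $y(e)$. This gives (a) and the value of $z'(e)$.

If an edge $f$ at $u$ is tentative, then $u$ is open, so $f$ survives exactly when $v$ is not open. By independence, this has conditional probability $1-b$. The case $v\in f$ is symmetric, which proves (b).

For (c), the endpoints of a tentative edge are open, so $z(f)\le p(w)$. If $z(f)>0$, then $y(f)<ab$ held when $f$ arrived. Either $f$ was isolated, and $p$ fell to $1/2\le c$ at both endpoints, or $y(f)=(1-c)b$, and $p$ fell to at most $cb\le c$ at both endpoints. Since $p$ never increases, (c) follows.
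\end{proof}

\subsection{Dual Assignment Rule and Invariants}

All vertex duals start at $0$. When $e=(u,v)$ arrives, we update them as follows.
\begin{itemize}
\item If $e$ is isolated, set $\alpha(u)=\alpha(v)=c-1/2$.
\item Otherwise, add $y(e)$ to $\alpha(u)$. If $e$ is merging, also add $c(1-c)$ to $\alpha(v)$.
\end{itemize}
The duals are non-negative and never decrease. Define the \emph{deficit} of an edge $f$ as $d(f)=c-\sum_{w\in f}\alpha(w)$.

\begin{lem}\label{lem:inv}
At all times, every vertex $w$ and every revealed edge $f$ satisfy
\begin{align}
\alpha(w)+p(w)&\ge c, \label{eq:vertex}\\
d(f)&\le\min\{z(f),\,1-c\}. \label{eq:edge}
\end{align}
\end{lem}

\begin{proof}
Both hold initially. Consider the arrival of $e=(u,v)$. If $e$ is isolated, its endpoints get $\alpha'+p'=c$, and $d'(e)=1-c\le1/2=z'(e)$. Nothing else changes.

Now suppose that $e$ is not isolated. We first observe that
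\begin{equation}\label{eq:key}
\alpha'(v)\ge c(1-b).
\end{equation}
If $e$ is growing, then $b=1$ and this is trivial. If $e$ is merging, then $\alpha(v)\ge c\,\alpha(v)\ge c(c-b)$ by \eqref{eq:vertex}, and the update adds $c(1-c)$.

\smallskip
\emph{The endpoints.} The sum $\alpha(u)+p(u)$ does not change. At $v$ we have $p'(v)=b-y(e)\ge cb$, so \eqref{eq:key} gives $\alpha'(v)+p'(v)\ge c$.

\smallskip
\emph{The new edge.} By \eqref{eq:vertex} and $\alpha(u)\ge0$, we have $c-\alpha(u)\le\min\{a,c\}$. Hence, by \eqref{eq:key},
\[
d'(e)\le cb-\alpha(u)-y(e)\le b\,(c-\alpha(u))-y(e)\le b\min\{a,c\}-y(e).
\]
The right side is at most $ab-y(e)=z'(e)$. It also equals $b\,(\min\{a,c\}-\min\{a,1-c\})$, which is at most $2c-1\le1-c$.

\smallskip
\emph{An earlier edge $f$.} Deficits never increase, so we may assume that $d(f)>0$ and that $f$ touches $e$. Then $z(f)>0$ by \eqref{eq:edge}, so Lemma~\ref{lem:prob}(c) applies.
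\begin{itemize}
\item If $u\in f$, then $z(f)\le a$, so $d(f)\le\min\{a,1-c\}$. Thus $\alpha(u)$ gains $y(e)\ge b\,d(f)$, and $d'(f)\le(1-b)\,d(f)$.
\item If $v\in f$, then $e$ is merging and $a\le b\le c$. Thus $\alpha(v)$ gains $c(1-c)\ge a\,d(f)$, and $d'(f)\le(1-a)\,d(f)$.
\end{itemize}
In both cases Lemma~\ref{lem:prob}(b) multiplies $z(f)$ by exactly the same factor, so \eqref{eq:edge} is preserved.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We check the two conditions of Lemma~\ref{lem:dual}. Approximate dual feasibility is the inequality $d(f)\le z(f)$ from \eqref{eq:edge}.

For reverse weak duality, suppose that $I$ isolated edges and $K$ merging edges have arrived. The revealed edges form $I-K$ trees, so $K\le I$. An isolated edge $e$ creates dual value $2c-1=y(e)-(\frac32-2c)$. A growing edge creates $y(e)$, and a merging edge creates $y(e)+c(1-c)$. By \eqref{eq:c},
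\[
\sum_w\alpha(w)=\sum_e y(e)-\bigl(\tfrac32-2c\bigr)I+c(1-c)K\le\sum_e y(e).
\]
Every matched edge is locked or tentative, so
\[
\E|M|=\sum_e y(e)+\sum_e z(e)\ge\sum_w\alpha(w)+\sum_e z(e).
\]
Therefore Algorithm~\ref{alg:forest} is $c$-competitive.
\end{proof}

\paragraph{Remark.}
The second condition in \eqref{eq:c} is used only to pay for merging edges. On Growing Trees we have $K=0$, so Algorithm~\ref{alg:forest} with $c=2/3$ gives another proof of Theorem~\ref{thm:tree}.

\end{document}
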